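\documentclass[11pt]{amsart}

\usepackage{amsfonts, amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PS}{\mathbb{P}_{\mathbf{\Sigma}}}
\newcommand{\PL}{\mathrm{PL}(\Sigma)}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title[A short proof of the Borisov--Wang criterion]{A short proof of the Borisov--Wang criterion for $\mathrm{H}$-trivial line bundles on toric DM stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borisov and Wang found a condition on the fan of a smooth proper toric Deligne--Mumford stack which guarantees infinitely many line bundles without cohomology. They proved the converse for three-dimensional fans with at most one pair of collinear rays. We derive both theorems in a few steps from the standard formula for the cohomology of a line bundle. An example shows that the converse can fail when there are two collinear pairs.
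\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}
A line bundle is called \emph{$\mathrm{H}$-trivial} \cite{W}, or \emph{immaculate} \cite{ABKW}, if its cohomology is zero in every degree. Such bundles arise in the study of derived categories, as ratios of members of an exceptional collection of line bundles. For a smooth proper toric Deligne--Mumford (DM) stack $\PS$, the most basic question about them is the following.

\smallskip
{\em How can one tell from the fan whether the set of $\mathrm{H}$-trivial line bundles is infinite?}

\smallskip
In dimension two, Wang \cite{W} showed that this set is infinite exactly when the fan has a \emph{collinear pair}, that is, two opposite rays. Borisov and Wang \cite{BW} proved two theorems in higher dimension. Both involve the convex hull $\Lambda_\psi$ of the linear pieces of a piecewise linear function $\psi$ on the fan.

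\smallskip\noindent
{\bf Theorem \ref{suff}} (\cite[Theorem 2.14]{BW}).
Let $\mathbf{\Sigma}$ be a complete stacky fan of dimension $m$ which carries a piecewise linear function $\psi$ with $0<\dim\Lambda_\psi<m$. Then $\PS$ has infinitely many $\mathrm{H}$-trivial line bundles.

\smallskip\noindent
{\bf Theorem \ref{dim3}} (\cite[Theorem 4.12]{BW}).
Let $\mathbf{\Sigma}$ be a complete stacky fan of dimension three with at most one collinear pair. Then $\PS$ has infinitely many $\mathrm{H}$-trivial line bundles if and only if $\mathbf{\Sigma}$ carries a piecewise linear function $\psi$ with $0<\dim\Lambda_\psi<3$.

\smallskip
Our purpose is to give simpler proofs of these theorems. The only result on toric stacks that we quote is the description of line bundles and their cohomology in \cite{BH}.

\smallskip
The proof of Theorem \ref{suff} in \cite{BW} moves a direction normal to $\Lambda_\psi$ onto a ray of the fan, works with an integral $\psi$, and treats two kinds of characters separately using Alexander duality. We instead add a generic real linear function to a multiple of $\psi$ and round the result, which makes all of these steps unnecessary. The proof of Theorem \ref{dim3} in \cite{BW} counts sign changes around a ray, projects to dimension two, applies a classification from \cite{W}, and then follows the bends of a function from ray to ray, with separate arguments for zero and one collinear pairs. We replace this by the single identity \eqref{antipodal}, obtained by adding two Euler characteristics.

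\begin{remark}
Several ideas come from earlier work. Proposition \ref{criterion} is a reformulation of a theorem of Borisov and Duncan \cite[Theorem 1.1]{BD}, and the passage to a limit direction in its proof goes back to \cite{W}. Rounding a real character appears in \cite[Lemma 3.2]{BD} and is familiar from Thomsen's work on the toric Frobenius \cite{T}. We prove the proposition directly, without the forbidden cones, zonotope, semigroup lemma and rational approximation used in \cite{BD}. Comparing Euler characteristics after small linear perturbations is an idea of \cite[Lemma 4.5]{BW}, where it is applied at one ray. The new point in Section \ref{three} is to apply it along a whole plane at once.
\end{remark}

Section \ref{prelim} fixes notation and recalls the cohomology formula. Theorems \ref{suff} and \ref{dim3} are proved in Sections \ref{first} and \ref{three}. Section \ref{comments}, which is not needed for these proofs, shows that the hypothesis on collinear pairs is sharp.

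\section{Cohomology of line bundles on toric DM stacks}\label{prelim}
In this section we express $\mathrm{H}$-triviality in terms of real piecewise linear functions. We work over $\mathbb{C}$.

\smallskip
Let $N$ be a lattice of rank $m$ and let $M$ be its dual. A complete stacky fan $\mathbf{\Sigma}=(\Sigma,\{v_i\}_{i=1}^n)$ consists of a complete simplicial fan $\Sigma$ in $N_\R$ and a nonzero lattice point $v_i$ on each ray. It defines a smooth proper toric DM stack $\PS$ of dimension $m$, see \cite{BCS}. The $v_i$ contained in a cone are called its \emph{generators}.

For $I\subseteq\{1,\ldots,n\}$, let $C_I$ be the simplicial complex of those $J\subseteq I$ for which $\{v_i\}_{i\in J}$ is the set of generators of a cone of $\Sigma$. A complex or a space is \emph{acyclic} if its reduced homology with coefficients in $\mathbb{C}$ vanishes. The empty space has reduced homology in degree $-1$, so it is not acyclic.

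\begin{proposition}[{\cite[Propositions 3.3 and 4.1]{BH}}]\label{coho}
The assignment $(r_i)\mapsto\mathcal{O}(\sum_i r_iE_i)$, where the $E_i$ are the toric divisors, identifies $\Pic(\PS)$ with $\Z^n/M$. Here $f\in M$ is embedded as $(f(v_i))_{i=1}^n$. With simplices graded by their dimension,
$$
\mathrm{H}^j\Big(\PS,\mathcal{O}\big(\sum_i r_iE_i\big)\Big)\cong
\bigoplus_{f\in M}\widetilde{\mathrm{H}}_{m-1-j}\big(C_{\{i\,\mid\, r_i+f(v_i)\geq 0\}}\big).
$$
\end{proposition}

Let $\PL$ be the space of functions $N_\R\to\R$ that are linear on each cone of $\Sigma$. Evaluation at the $v_i$ identifies it with $\R^n$, so that $\Pic(\PS)\otimes\R=\PL/M_\R$. We fix a norm on this quotient and write $[h]$ for the class of $h$.

\begin{definition}
For $h\in\PL$, set
$$
C(h)=C_{\{i\,\mid\, h(v_i)>0\}},\qquad
\cL_h=\mathcal{O}\Big(\sum_i\big(\lceil h(v_i)\rceil-1\big)E_i\Big).
$$
\end{definition}

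Every line bundle is of the form $\cL_h$.

\begin{lemma}\label{dict}
The following statements hold.
\begin{enumerate}
\item[(a)] The bundle $\cL_h$ is $\mathrm{H}$-trivial if and only if $C(h+f)$ is acyclic for all $f\in M$.
\item[(b)] A sequence $\cL_{h_k}$ contains infinitely many isomorphism classes if and only if the sequence $[h_k]$ is unbounded.
\item[(c)] The complex $C(h)$ is homotopy equivalent to $\{h>0\}\subset N_\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $f\in M$, the inequality $\lceil h(v_i)\rceil-1+f(v_i)\geq0$ is equivalent to $(h+f)(v_i)>0$. Now apply Proposition \ref{coho}.

(b) The map $\Pic(\PS)\to\Pic(\PS)\otimes\R$ has finite kernel and its image is a lattice. The distance from $[h]$ to the image of $\cL_h$ is bounded independently of $h$.

(c) We use the standard retraction, as in \cite[Lemma 3.2]{BW}. Write a point as $\sum\lambda_iv_i$ in terms of the generators of a cone containing it, and shrink linearly to zero those $\lambda_i$ for which $h(v_i)\leq0$. This does not decrease $h$. It deformation retracts $\{h>0\}$ onto the union of the cones of $C(h)$ with the origin removed, which is homeomorphic to $|C(h)|\times\R_{>0}$.
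\end{proof}

\begin{definition}
For $\psi\in\PL$ and a maximal cone $\sigma$, let $\psi_\sigma\in M_\R$ agree with $\psi$ on $\sigma$. The convex hull of all the $\psi_\sigma$ is denoted by $\Lambda_\psi$.
\end{definition}

Thus $\dim\Lambda_\psi>0$ means that $\psi$ is not linear, and $\dim\Lambda_\psi<m$ means that $\psi_\sigma(v)$ is independent of $\sigma$ for some nonzero $v\in N_\R$.

\begin{theorem}\label{suff}
If some $\psi\in\PL$ satisfies $0<\dim\Lambda_\psi<m$, then $\PS$ has infinitely many $\mathrm{H}$-trivial line bundles.
\end{theorem}

\section{Proof of the sufficient condition}\label{first}
We first remove the lattice from the problem.

\begin{definition}
A function $g\in\PL$ is \emph{generically acyclic} if $C(g+f)$ is acyclic for all $f\in M_\R$ outside a finite union of affine hyperplanes.
\end{definition}

For such a $g$, the complex $C(g+f)$ is acyclic whenever $g+f$ vanishes at no $v_i$, because then a small change of $f$ does not affect it.

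\begin{proposition}\label{criterion}
The stack $\PS$ has infinitely many $\mathrm{H}$-trivial line bundles if and only if some non-linear $g\in\PL$ is generically acyclic.
\end{proposition}

\begin{proof}
Let $g$ be such a function, and let $A$ be the union of the excluded hyperplanes. For each integer $k\geq1$, choose $f_k\in M_\R$ outside $kA+M$, which is a countable union of hyperplanes. Then for every $f\in M$ the complex
$$
C(kg+f_k+f)=C\big(g+(f_k+f)/k\big)
$$
is acyclic, so $\cL_{kg+f_k}$ is $\mathrm{H}$-trivial by Lemma \ref{dict}(a). The classes $k[g]$ are unbounded, so Lemma \ref{dict}(b) gives infinitely many such bundles.

\smallskip
Conversely, suppose that there are infinitely many $\mathrm{H}$-trivial line bundles. By Lemma \ref{dict}(b) and compactness of the unit sphere, we can choose $\mathrm{H}$-trivial bundles $\cL_{h_k}$ such that $t_k=\|[h_k]\|$ tends to infinity and $[h_k]/t_k$ tends to a class $[g]\neq0$. Take any $f\in M_\R$ such that $g+f$ vanishes at no $v_i$. As $[g+f]=[g]$, there are $f_k\in M_\R$ with
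$$
(h_k+f_k)/t_k\longrightarrow g+f.
$$
Since $t_k\to\infty$, this remains true after each $f_k$ is replaced by a nearest point of $M$. For large $k$ we then have $C(g+f)=C(h_k+f_k)$, which is acyclic by Lemma \ref{dict}(a).
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{suff}}]
Choose $v\neq0$ and $c\in\R$ with $\psi_\sigma(v)=c$ for all maximal cones $\sigma$. For $f\in M_\R$, the function $h=\psi+f$ has the same slope in the direction of $v$ on every maximal cone, so
$$
h(x+tv)=h(x)+t\,(c+f(v))\qquad\text{for all }x\in N_\R,\ t\in\R.
$$
If $f$ lies outside the hyperplane $f(v)=-c$, then $x\mapsto(x+\R v,\,h(x))$ is a homeomorphism $N_\R\to(N_\R/\R v)\times\R$. It takes $\{h>0\}$ to an open half-space, so $C(h)$ is acyclic by Lemma \ref{dict}(c). Thus the non-linear function $\psi$ is generically acyclic, and Proposition \ref{criterion} applies.
\end{proof}

\section{The case of dimension three}\label{three}
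In this section $m=3$, and two-dimensional cones of $\Sigma$ are called \emph{walls}. We say that a function is \emph{positive on} a cone if it is positive at all generators of that cone. Every function is positive on the zero cone.

\begin{proposition}\label{plane}
Let $g\in\PL$ be generically acyclic. Let $\sigma_1$ and $\sigma_2$ be maximal cones with a common wall $\tau$, and assume that $u=g_{\sigma_1}-g_{\sigma_2}$ is nonzero. If the plane $\Pi=\ker u$ spanned by $\tau$ contains no collinear pair, then $\Pi$ is a union of walls.
\end{proposition}

\begin{proof}
Put $h=g-g_{\sigma_2}-tu$, where $t\in(0,1)$ is chosen so that $h(v_i)\neq0$ for all $v_i\notin\Pi$. This excludes only finitely many $t$. If $h\geq0$ on a cone $\sigma$, then $\sigma\cap\{h=0\}$ is a face of $\sigma$ contained in $\Pi$. For each cone $\rho\subset\Pi$ of $\Sigma$, define
$$
b_\rho=\sum_{\substack{\sigma\in\Sigma,\ h|_\sigma\geq0\\ \sigma\cap\{h=0\}=\rho}}(-1)^{\dim\sigma}.
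$$
We have $h=(1-t)u$ on $\sigma_1$ and $h=-tu$ on $\sigma_2$, and these cones lie on opposite sides of $\Pi$. So $h$ vanishes on $\tau$ and has the same sign at the two remaining generators of $\sigma_1$ and $\sigma_2$. The cones contributing to $b_\tau$ are therefore either $\tau$ alone or all of $\tau,\sigma_1,\sigma_2$. Hence $b_\tau=\pm1$.

\smallskip
Let $x\in\Pi$ lie on none of the lines $\R v_i$. Set $b(x)=b_\rho$ if $x$ belongs to a wall $\rho\subset\Pi$, and $b(x)=0$ if there is no such wall. Choose $\ell\in M_\R$ which vanishes at $x$ and at no $v_i$. Then $\Pi\cap\ker\ell=\R x$. For small $\varepsilon>0$, the function $h+\varepsilon\ell$ vanishes at no $v_i$ and differs from $g$ by a linear function, so $C(h+\varepsilon\ell)$ has reduced Euler characteristic zero. This function is positive on $\sigma$ exactly when $h|_\sigma\geq0$ and $\ell$ is positive on $\sigma\cap\{h=0\}$. Therefore
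\begin{equation}\label{euler}
0=\sum_{\substack{\sigma\in\Sigma\\ h+\varepsilon\ell\text{ positive on }\sigma}}(-1)^{\dim\sigma}
=\sum_{\substack{\rho\subset\Pi\\ \ell\text{ positive on }\rho}}b_\rho.
\end{equation}
Add the equations \eqref{euler} for $\ell$ and for $-\ell$. The zero cone is counted twice. Every other cone in $\Pi$ is counted once, except that the walls on which $\ell$ changes sign are not counted. These are the walls containing $x$ or $-x$, and no wall contains both. We obtain
\begin{equation}\label{antipodal}
b(x)+b(-x)=b_{\{0\}}+\sum_{\rho\subset\Pi}b_\rho,
\end{equation}
where the right-hand side does not depend on $x$.

\smallskip
Now let $x$ turn around the origin in $\Pi$. The value $b(x)$ can change only when $x$ crosses a ray of $\Sigma$. At that moment $-x$ crosses no ray, since $\Pi$ contains no collinear pair. So $b(-x)$ does not change, and by \eqref{antipodal} neither does $b(x)$. Thus $b(x)=b_\tau\neq0$ for all the $x$ under consideration. The walls contained in $\Pi$ therefore cover a dense subset of $\Pi$, and hence all of it.
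\end{proof}

\begin{theorem}\label{dim3}
Let $\mathbf{\Sigma}$ be a complete stacky fan of dimension three with at most one collinear pair. Then $\PS$ has infinitely many $\mathrm{H}$-trivial line bundles if and only if some $\psi\in\PL$ satisfies $0<\dim\Lambda_\psi<3$.
\end{theorem}

\begin{proof}
One implication is Theorem \ref{suff}. For the other, Proposition \ref{criterion} provides a non-linear generically acyclic $g$. Let $v$ span the line of the collinear pair if there is one, and let $v$ be any nonzero vector otherwise. If $g_\sigma(v)$ is the same for all maximal cones $\sigma$, take $\psi=g$.

If not, then since $\Sigma$ is complete, there are maximal cones $\sigma_1,\sigma_2$ with a common wall such that $u=g_{\sigma_1}-g_{\sigma_2}$ does not vanish at $v$. The plane $\ker u$ contains no collinear pair, so it is a union of walls by Proposition \ref{plane}. It therefore meets the interior of no maximal cone. Hence $\psi=|u|$ belongs to $\PL$, and $\Lambda_\psi$ is the segment from $-u$ to $u$.
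\end{proof}

\section{Comments}\label{comments}
Borisov and Wang asked in \cite[Section 5]{BW} whether the converse of Theorem \ref{suff} always holds. The question is recorded as open, even in dimension three, in the final remark of \cite{BD}. Proposition \ref{criterion} makes it easy to check that the answer is negative.

\begin{proposition}\label{example}
There is a complete stacky fan $\mathbf{\Sigma}$ of dimension three, with exactly two collinear pairs, such that $\PS$ has infinitely many $\mathrm{H}$-trivial line bundles but no $\psi\in\PL$ satisfies $0<\dim\Lambda_\psi<3$.
\end{proposition}

\begin{proof}
{\bf The fan.} In $N=\Z^3$, with coordinates $x,y,z$, take the generators $\pm e_1$, $\pm e_2$ and
$$
p_1=(-1,1,1),\quad p_2=(2,0,1),\quad p_3=(0,-2,-1),\quad p_4=(-1,1,-1).
$$
The half-space $z\geq0$ is subdivided by the six cones $\langle\pm e_1,w,w'\rangle$, where $w,w'$ are consecutive in the list $e_2,p_1,p_2,-e_2$. The half-space $z\leq0$ is subdivided by the six cones $\langle\pm e_2,w,w'\rangle$, where $w,w'$ are consecutive in the list $e_1,p_3,p_4,-e_1$. Together these form a complete fan. Since
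$$
p_2+p_3=2e_1-2e_2,\qquad p_1+p_4=-2e_1+2e_2,
$$
the two maximal cones adjacent to $\langle e_1,-e_2\rangle$ form a cone over a convex quadrilateral, and so do the two adjacent to $\langle-e_1,e_2\rangle$. We obtain $\Sigma$ by cutting these two quadrilateral cones along their other diagonals, $\langle p_2,p_3\rangle$ and $\langle p_1,p_4\rangle$, instead.

\smallskip
{\bf Infinitely many $\mathrm{H}$-trivial bundles.} Consider
$$
g=\max\{\min(x,0),\ \min(0,z),\ \min(z,y)\}.
$$
Before the diagonals are changed, $g$ equals $z,y,0$ on the three successive pairs of cones in $z\geq0$, and $0,x,z$ on those in $z\leq0$. So it equals $0$ on the first quadrilateral cone and $z$ on the second, and $g\in\PL$.

For $f\in M_\R$, put $(l_1,l_2,l_3,l_4)=(f+x,\,f,\,f+z,\,f+y)$. Then $\{g+f>0\}$ is the union of the convex open sets $U_j=\{l_j>0,\ l_{j+1}>0\}$ for $j=1,2,3$. If $f(e_1)f(e_2)\neq0$, then any three consecutive $l_j$ are linearly independent. In that case the convex sets $U_1\cap U_2$ and $(U_1\cup U_2)\cap U_3=U_2\cap U_3$ are nonempty, and the union is acyclic by Mayer--Vietoris. By Lemma \ref{dict}(c), the non-linear function $g$ is generically acyclic, so Proposition \ref{criterion} applies.

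\smallskip
{\bf Non-existence of $\psi$.} Up to a linear function, such a $\psi$ is the pullback of a non-linear piecewise linear function on a plane $\R^3/\R v$. The latter function bends along two opposite rays or along at least three rays. So the union $W$ of all walls contains either two opposite half-planes or three half-planes with a common boundary line through the origin.

A half-plane in $W$ is covered by walls in its own plane. At least two walls are needed, so this plane contains at least three rays of $\Sigma$. The lines $\R p_j$ meet $z=1$ at
$$
(-1,1),\quad(2,0),\quad(0,2),\quad(1,-1).
$$
No three of these points are collinear, and no two have the same $x$ or the same $y$. Hence a plane with at least three rays either is $z=0$ or contains exactly the generators $e_i,-e_i,p_j$ for some $i$ and $j$. The only walls in $z=0$ are two opposite quadrants, which contain no half-plane. In the other case $p_j$ must span a wall with both $e_i$ and $-e_i$, which happens only for $(i,j)=(1,1),(1,2),(2,3),(2,4)$. Of the resulting four half-planes, no two are opposite and no three share a boundary line. This is a contradiction.
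\end{proof}

The fan above has cones of index two, so $\PS$ is not a variety. We do not settle here whether the converse of Theorem \ref{suff} holds for smooth toric varieties.

\end{document}
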